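\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[A short proof of the strong renewal theorem]
{A short proof of the strong renewal theorem\\ of Caravenna and Doney}
\author{Claude}
\date{Autonomous unpublished manuscript}

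\begin{abstract}
Caravenna and Doney characterized the renewal processes and the two-sided random
walks, attracted to a stable law of index $\alpha\in(0,1)$, that satisfy the
\emph{strong renewal theorem} (SRT). We give a short proof of both
characterizations. It rests on two inequalities, each obtained by removing a single
step from the walk, and on a bound for the renewal measure in terms of itself.
Necessity and sufficiency then come from the two sides of one estimate, for all
$\alpha\le\frac12$ at once. We also give a brief proof of their local large
deviation theorem, for $\alpha\in(0,1)\cup(1,2)$.
\end{abstract}

\maketitle

\section{Introduction and results}

The purpose of this paper is to give simpler proofs of the three main results of
Caravenna and Doney \cite[Theorems 1.1, 1.4 and 1.12]{CD}, which are restated below
as Theorems~\ref{th:lld}, \ref{th:ren} and~\ref{th:rw}. No result of \cite{CD} is
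assumed. Apart from textbook facts, we only use Karamata's theorem and the local
limit theorems of Gnedenko and Stone.

\medskip\noindent
\emph{Notation.} We write $\N=\{1,2,\ldots\}$ and $\E[Z;B]=\E[Z\ind_B]$. The class
of functions that vary regularly at infinity with index $\gamma$ is $RV(\gamma)$.

\subsection{Local large deviations}

Let $X,X_1,X_2,\ldots$ be independent with common law $F$. Put $S_0:=0$,
$S_n:=X_1+\dots+X_n$ and $M_n:=\max_{i\le n}X_i$. Our standing assumption is that,
as $x\to\infty$,
\begin{equation}\label{eq:tail}
 A(x)\,\P(X>x)\to p>0,\qquad A(x)\,\P(X\le -x)\to q\ge0,
\end{equation}
where $A\in RV(\alpha)$ and $\alpha\in(0,1)\cup(1,2)$, with $\E[X]=0$ if
$\alpha>1$. We take $A$ even, continuous, equal to $1$ on $[0,1]$ and strictly
increasing on $[1,\infty)$. Define $a_n\ge1$ by $A(a_n)=n$, and set $a_0:=1$. Then
$S_n/a_n$ converges in law to a stable variable $Y$.

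\begin{theorem}[Local large deviations]\label{th:lld}
Fix $\gamma>0$ and a bounded Borel set $J$. There is $C<\infty$ such that, for all
$n\in\N$ and $x\ge0$,
\begin{align}
 \P(S_n\in x+J,\ M_n\le\gamma x)
 &\le \frac{C}{a_n}\Big(\frac{n}{A(x)}\Big)^{\lceil1/\gamma\rceil},
 \label{eq:lld1}\\
 \P(S_n\in x+J)&\le\frac{C}{a_n}\,\frac{n}{A(x)}.\label{eq:lld2}
\end{align}
\end{theorem}

In \cite{CD} this is derived from the Fuk--Nagaev inequalities by an induction on
the exponent, neither of which is needed here. Berger \cite{B} treated $\alpha=1$,
and Melbourne and Terhesiu \cite{MT} proved \eqref{eq:lld2} by Fourier analysis.

\subsection{The strong renewal theorem}

Except when discussing Theorem~\ref{th:lld}, we take $\alpha\in(0,1)$. If $F$ is
arithmetic, let $h$ be the largest number such that $F(h\Z)=1$; otherwise let $h>0$
be arbitrary. Put $I:=(-h,0]$, $U:=\sum_{n\ge0}F^{*n}$ and
\[
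 b_k(x):=\frac{A(x)^k}{|x|\vee1},\qquad
 \kappa:=\Big\lfloor\frac1\alpha\Big\rfloor-1 .
\]
The \emph{strong renewal theorem} is the statement that, as $x\to+\infty$,
\begin{equation}\tag{SRT}
 U(x+I)\sim \mathsf C\,h\,b_1(x),\qquad\text{where }\
 \mathsf C:=\alpha\,\E[Y^{-\alpha};Y>0].
\end{equation}
For $\alpha>\frac12$ it goes back to \cite{GL,W,E}. For $\alpha\le\frac12$ it can
fail, and sufficient conditions were found in \cite{W,D97,VT,Chi}. The exact
conditions of \cite{CD} use the following notion.

\begin{definition}
A non-negative function $f(\delta;x)$ is \emph{asymptotically negligible} (a.n.) if
\[
 \lim_{\delta\to0}\ \limsup_{x\to+\infty}\ \frac{f(\delta;x)}{b_1(x)}=0 .
\]
\end{definition}

\subsection{The renewal process case}

Define $I_1^+(\delta;x):=\E[b_2(x-X);\,1\le x-X\le\delta x]$.

\begin{theorem}[SRT for renewal processes]\label{th:ren}
Assume \eqref{eq:tail} with $\alpha\in(0,1)$, and let $X\ge0$.
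\begin{itemize}
\item For $\alpha>\frac12$, the SRT always holds.
\item For $\alpha\le\frac12$, the SRT is equivalent to $I_1^+$ being a.n.
\end{itemize}
\end{theorem}

This criterion first appeared in the preprints \cite{C,D15}, which were merged
into \cite{CD}.

\subsection{The general random walk case}

For $x>0$ and $\delta,\eta\in(0,1)$, let $Z_j:=x-S_j$ and
\[
 \Omega_k:=\big\{|Z_1|\le\delta x,\ \ |Z_j|\le\eta|Z_{j-1}|
 \text{ for }2\le j\le k\big\}.
\]
For $|z|\le|r|$, let
$\tilde b_k(r,z):=\int_{|z|}^{|r|}\frac{b_k(t)}{t\vee1}\,\dd t$. The integrals
introduced in \cite{CD} are
\begin{align*}
 I_k(\delta,\eta;x)&:=\E[b_{k+1}(Z_k);\Omega_k] &&(k\ge1),\\
 \tilde I_1(\delta,\eta;x)&:=\E[\tilde b_2(\delta x,Z_1);\Omega_1],\\
 \tilde I_k(\delta,\eta;x)&:=\E[\tilde b_{k+1}(Z_{k-1},Z_k);\Omega_k] &&(k\ge2).
\end{align*}
For $k=1$ they do not depend on $\eta$.

\begin{theorem}[SRT for random walks]\label{th:rw}
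Assume \eqref{eq:tail} with $\alpha\in(0,1)$ and $p,q>0$.
\begin{itemize}
\item For $\alpha>\frac12$, the SRT always holds.
\item For $\alpha\le\frac12$ with $\frac1\alpha\notin\N$, the SRT is equivalent to
$I_\kappa$ being a.n.\ for every $\eta\in(0,1)$.
\item For $\alpha\le\frac12$ with $\frac1\alpha\in\N$, the SRT is equivalent to
$\tilde I_\kappa$ being a.n.\ for every $\eta\in(0,1)$.
\end{itemize}
\end{theorem}

\begin{remark}
For sufficiency we only need one value of $\eta$, subject to
\begin{equation}\label{eq:eta}
 (\kappa-1)(1-\eta)<1 .
\end{equation}
This enlarges the range $\eta>1-\frac{\alpha}{1-\alpha}$ of
\cite[Remark 1.13]{CD}, where smaller values of $\eta$ are left open. In particular,
for $\alpha\in(\frac14,\frac13]$ any single $\eta\in(0,1)$ is enough.
\end{remark}

The only earlier proof of Theorem~\ref{th:rw} that we know of is the one in
\cite{CD}. Its longest part is sufficiency for $\alpha\le\frac13$
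\cite[Section 8]{CD}. There, up to $\kappa$ extreme steps are extracted from the
walk, and the resulting events are bounded by two further families of multiple
integrals. These are compared with $I_k$ and $\tilde I_k$ in four propositions,
according to the signs of the variables. Signs matter because the hypothesis only
concerns $x\to+\infty$, whereas removing a step that overshoots $x$ leaves the rest
of the walk with a negative target.

We avoid this analysis by means of three observations.
\begin{itemize}
\item If the walk reaches $x>0$ and no step is close to $x$, we do not remove the
largest step. We remove one of the steps \emph{below} $x$, weighted by its modulus.
The new target is then positive and at least of order $x$ (Lemma~\ref{lem:up}).
\item We bound the contribution of such targets by the unknown renewal measure
itself. It reappears with a small coefficient and is absorbed
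(Proposition~\ref{pr:crit}).
\item What remains is the contribution of steps close to the target. It is also a
lower bound (Lemma~\ref{lem:low}), and iterating it produces exactly $I_k$ and
$\tilde I_k$. The same recursion therefore gives necessity and sufficiency.
\end{itemize}

Several ingredients are not new. The reduction to small times goes back to
\cite{GL}. Sums weighted by $n^\ell$, where removing a step raises $\ell$ by one,
are used for renewal processes in \cite[Section 6]{CD}. Our weighting of the steps is
a truncated form of the classical identity $\E[S_n;S_n\in B]=n\,\E[X_1;S_n\in B]$.
The fact that removing negative steps moves the target to the right is used, in other
ways, in \cite[proof of Lemma 3.3]{Chi} and \cite[Section 8.3]{CD}. Other borrowed
arguments are credited where they occur.

\subsection{Structure of the paper}

Section~\ref{sec:setup} lists the classical tools, and Section~\ref{sec:lld} proves
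Theorem~\ref{th:lld}. Section~\ref{sec:key} contains the main argument.
Theorems~\ref{th:ren} and~\ref{th:rw} are deduced in Sections~\ref{sec:ren}
and~\ref{sec:rw}. Appendix~\ref{sec:app} compares the integrals $I_k$ and
$\tilde I_k$.

\section{Setup}\label{sec:setup}

\subsection{Notation}

We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$.
Constants may depend on $F$ and on fixed parameters such as $\gamma,\eta,\ell,m$.
They never depend on $\delta$, on $n$, or on the space variables.

\subsection{Regular variation}

Replacing $A$ by an asymptotically equivalent function changes $a_n$, $b_k$ and
$\tilde b_k$ by bounded factors and affects none of the theorems. So for $\alpha<1$
we may assume that \emph{$b_1$ is non-increasing on $[0,\infty)$}. Indeed, take a
version of $A$ with $xA'(x)/A(x)\to\alpha$ \cite[\S1.3.2]{BGT}, and on a long
interval $[1,x_1]$ replace it by the power $x^\beta$, $\beta\in(0,1)$, that agrees
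with it at $x_1$.

Karamata's theorem \cite[Propositions 1.5.8 and 1.5.10]{BGT} gives, for $t\ge1$,
\begin{equation}\label{eq:mom}
 \E[(|X|\wedge t)^j]\lesssim\frac{t^j}{A(t)}\quad\text{if }j>\alpha,\qquad
 \E[|X|;|X|>t]\lesssim\frac{t}{A(t)}\quad\text{if }\alpha>1 .
\end{equation}
Let $\alpha<1$. Since $a_n\in RV(1/\alpha)$ and $(\kappa+2)\alpha>1$, the same
theorem gives, for $r\ge1$,
\begin{equation}\label{eq:kar}
 \sum_{1\le n\le A(r)}\frac{n^j}{a_n}\lesssim b_{j+1}(r)
 \quad\text{if }j\ge\kappa+1,\qquad
 \sum_{n>A(r)}\frac1{a_n}\lesssim b_1(r).
\end{equation}

\subsection{Local limit theorems}

The density $\phi$ of $Y$ is bounded and uniformly continuous. It is positive on
$(0,\infty)$, and on all of $\R$ if $q>0$. Let $J$ be a bounded interval. The
theorems of Gnedenko and Stone \cite[Theorems 8.4.1 and 8.4.2]{BGT} state that
\begin{equation}\label{eq:llt}
 a_n\P(S_n\in x+J)=\lambda_n(x+J)\,\phi(x/a_n)+o(1)
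 \qquad\text{as $n\to\infty$, uniformly in $x$.}
\end{equation}
Here $\lambda_n$ is Lebesgue measure if $F$ is non-lattice. If $F$ is carried by
$c+d\Z$ with $d$ maximal, then $\lambda_n$ is $d$ times the counting measure of
$nc+d\Z$. In particular
\begin{equation}\label{eq:sup}
 \sup_{x\in\R}\P(S_n\in x+J)\lesssim\frac1{a_n}\qquad(n\ge0).
\end{equation}
Fix $v\ge1$, with $v\ge d$ in the lattice case, and set
\[
 u_n(x):=\P(|S_n-x|\le v),\qquad u(x):=\sum_{n\ge0}u_n(x).
\]
For $\alpha<1$ the function $u$ is bounded, by \eqref{eq:sup}. For all large $n$,
\eqref{eq:llt} yields
\begin{equation}\label{eq:inf}
 u_n(x)\gtrsim\frac1{a_n}\qquad\text{if }\tfrac12a_n\le x\le a_n,
 \quad\text{or if $q>0$ and }|x|\le a_n .
\end{equation}

\section{Proof of Theorem~\ref{th:lld}}\label{sec:lld}

By \eqref{eq:sup} we may assume that $x$ is large. Let $k:=\lceil1/\gamma\rceil$.
Since $(k-1)\gamma<1$, we can fix $m\in\N$ such that $\epsilon:=1/m$ satisfies
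$(k-1)\gamma+k\epsilon\le(1-\epsilon)^2$.

\subsection*{Step 1}
We begin with a standard truncation bound (cf.\ \cite{P}): for $t\ge1$,
\begin{equation}\label{eq:max}
 \P\Big(\max_{j\le n}S_j\ge t\Big)\lesssim\frac n{A(t)} .
\end{equation}
Let $\mu:=\E[X;|X|\le t]$. Then $|\mu|\lesssim t/A(t)$ by \eqref{eq:mom}, using
$\E[X]=0$ if $\alpha>1$. So \eqref{eq:max} is trivial if $n|\mu|>t/2$. Otherwise
Kolmogorov's inequality bounds its left side by
$n\P(|X|>t)+4nt^{-2}\E[X^2;|X|\le t]$, and \eqref{eq:mom} applies.

\subsection*{Step 2}
We next use the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}. Let
$\tau_0:=0$ and $\tau_i:=\inf\{j>\tau_{i-1}:S_j-S_{\tau_{i-1}}\ge\epsilon x\}$. If
$M_n\le\gamma x$ and $\tau_k>n$, then
$S_n<(k-1)(\epsilon+\gamma)x+\epsilon x\le(1-\epsilon)^2x$. By the strong Markov
property and \eqref{eq:max},
\begin{equation}\label{eq:hj}
 \P\big(S_n\ge(1-\epsilon)^2x,\ M_n\le\gamma x\big)
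 \le\P(\tau_1\le n)^k\lesssim\Big(\frac n{A(x)}\Big)^k .
\end{equation}

\subsection*{Step 3}
Split the $n$ steps into $m$ blocks, each of size at least $\lfloor n/m\rfloor$.
(Two blocks are used in \cite{CD}; taking $m$ of them preserves the exponent.) If
$S_n\in x+J$, then $S_n\ge(1-\epsilon)x$. Some block has sum at most $\epsilon S_n$,
so the steps outside it add up to at least $(1-\epsilon)^2x$. For each choice of the
block, apply \eqref{eq:hj} to the steps outside it and, conditionally on those,
apply \eqref{eq:sup} to the block. As $a_{\lfloor n/m\rfloor}\approx a_n$, this
proves \eqref{eq:lld1}.

Finally, $\P(S_n\in x+J,\,M_n>x)\lesssim n\P(X>x)/a_{n-1}$ by \eqref{eq:sup}. Adding
\eqref{eq:lld1} with $\gamma=1$ gives \eqref{eq:lld2}.\qed

\smallskip
The proof did not use $p>0$, so Theorem~\ref{th:lld} also holds for the walk $-S$.

\section{Strategy and key bounds for Theorems~\ref{th:ren} and~\ref{th:rw}}
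\label{sec:key}

In this section $\alpha\in(0,1)$, $p>0$ and $q\ge0$.

\subsection{Reformulation of the SRT}

The following reduction is well known, see \cite{GL} and \cite[Lemma 3.4]{Chi}. We
recall its proof.

\begin{lemma}\label{lem:T}
The SRT holds if and only if $T(\delta;x):=\sum_{1\le n\le A(\delta x)}u_n(x)$ is
a.n.
\end{lemma}

\begin{proof}
The average of $\lambda_n(x+I)$ over $m$ consecutive values of $n$ tends to $h$ as
$m\to\infty$, uniformly in $x$ and in the first value. For lattice $F$ this follows
from periodicity if $c/d$ is rational, and from Weyl's equidistribution theorem if
it is not. Moreover $x/a_n=(n/A(x))^{-1/\alpha}+o(1)$, uniformly for
$A(\delta x)<n\le A(x/\delta)$. So \eqref{eq:llt} and a Riemann sum give, as
$x\to\infty$,
\[
 \frac1{b_1(x)}\sum_{A(\delta x)<n\le A(x/\delta)}\P(S_n\in x+I)\ \to\
 h\int_{\delta^\alpha}^{\delta^{-\alpha}}t^{-1/\alpha}\phi(t^{-1/\alpha})\,\dd t .
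\]
The limit tends to $h\mathsf C$ as $\delta\to0$. The terms with $n>A(x/\delta)$ add
up to $\lesssim b_1(x/\delta)$ by \eqref{eq:sup} and \eqref{eq:kar}, which is a.n.
Hence the SRT holds if and only if $\sum_{1\le n\le A(\delta x)}\P(S_n\in x+I)$ is
a.n. Here $I$ can be replaced by $[-v,v]$, since each of the two intervals is
covered by finitely many translates of the other.
\end{proof}

If $\alpha>\frac12$, then $\kappa=0$, and \eqref{eq:lld2} and \eqref{eq:kar} give
$T(\delta;x)\lesssim b_2(\delta x)/A(x)\sim\delta^{2\alpha-1}b_1(x)$. This proves
the first assertion of Theorems~\ref{th:ren} and~\ref{th:rw}. From now on
$\alpha\le\frac12$.

\subsection{Key bounds}

We measure the size of $u$ on the positive half-line by
\begin{equation}\label{eq:K}
 K(x):=1\vee\sup_{z\ge0}\frac{u(z)}{b_1(z)\vee b_1(x)}\qquad(x\in\R).
\end{equation}
This is \emph{finite}, because $u$ is bounded. Since $b_1$ is non-increasing in
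$|x|$, the definition shows that $K$ is non-decreasing in $|x|$ and that $Kb_1$ is
non-increasing in $|x|$.

For $\eta\in(0,1)$ and $x\in\R$, define the operator
\[
 Q_\eta f(x):=\E\big[f(x-X);\ |x-X|\le\eta|x|\big].
\]
Let $N:=\#\{i\le n:|x-X_i|\le\eta|x|\}$ count the steps close to the target $x$. By
exchangeability,
\begin{equation}\label{eq:N}
 n\,Q_\eta u_{n-1}(x)=\E\big[N;\ |S_n-x|\le v\big].
\end{equation}
The next two lemmas compare this quantity with $u_n(x)$, in both directions.

\begin{lemma}[Lower bound]\label{lem:low}
Fix $\eta\in(0,1)$ and $m\in\N$. For all $n\in\N$ and $x\in\R$,
\[
 n\,Q_\eta u_{n-1}(x)\lesssim u_n(x)+\frac1{a_n}\Big(\frac n{A(x)}\Big)^m .
\]
\end{lemma}

\begin{proof}
Insert $N\le m+\binom Nm$ in \eqref{eq:N}. The binomial term vanishes if $n<m$.
Otherwise, by \eqref{eq:sup}, it contributes
$\lesssim\binom nm\,\P(|X|\ge(1-\eta)|x|)^m/a_{n-m}$.
\end{proof}

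\begin{lemma}[Upper bound]\label{lem:up}
Fix $\eta\in(0,1)$. For all $n\in\N$ and $|x|\ge2v/\eta$,
\[
 u_n(x)\le n\,Q_\eta u_{n-1}(x)+n\,\rho_n(x)
 +\ind_{\{x<0\}}\frac{C_\eta}{a_n}
 \Big(\frac n{A(x)}\Big)^{\lceil1/(1-\eta)\rceil},
\]
where $\rho_n(x)\ge0$ and $\sum_{n\ge1}\rho_n(x)\le C_\eta K(x)/|x|$.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, it suffices to bound the probability of
$\mathcal E:=\{|S_n-x|\le v,\ N=0\}$ by the last two terms.

Let $x>0$. On $\mathcal E$, each step is either below $(1-\eta)x$ or above
$(1+\eta)x$. The sum of the steps of the second kind is zero or exceeds $(1+\eta)x$,
so it differs from $x$ by at least $\eta x$. Hence the sum of the steps of the first
kind has modulus at least $\eta x-v\ge\eta x/2$. It follows that
$\sum_{i\le n}w(X_i)\ge1$ on $\mathcal E$, where
\[
 w(t):=\Big(1\wedge\frac{2|t|}{\eta x}\Big)\ind_{\{t<(1-\eta)x\}} .
\]

Let $x<0$, and put $w(t):=\ind_{\{t<(1+\eta)x\}}$. On $\mathcal E$, either
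$\sum_{i\le n}w(X_i)\ge1$, or $-X_i<(1-\eta)|x|$ for every $i\le n$. By
\eqref{eq:lld1} for the walk $-S$, the second possibility accounts for the last term
in the statement.

For either sign of $x$, what remains of $\P(\mathcal E)$ is at most
\[
 \E\Big[\sum_{i\le n}w(X_i);\ |S_n-x|\le v\Big]=n\,\rho_n(x),\qquad
 \rho_n(x):=\E[w(X)\,u_{n-1}(x-X)].
\]
In both cases $\E[w(X)]\lesssim1/A(x)$, by \eqref{eq:mom}. In both cases $w(X)>0$
implies $x-X>\eta|x|$, and therefore $u(x-X)\le K(x)\,b_1(\eta x)$. Thus
$\sum_n\rho_n(x)\lesssim K(x)\,b_1(\eta x)/A(x)\lesssim K(x)/|x|$.
\end{proof}

\subsection{A criterion for the SRT}

Define
\begin{equation}\label{eq:D}
\begin{split}
 G_\ell(r,z)&:=\sum_{1\le n\le A(r)}n^\ell\,u_{n-1}(z),\\
 D(\delta;x)&:=\sum_{1\le n\le A(2\delta x)}n\,Q_\delta u_{n-1}(x)
 =\E\big[G_1(2\delta x,x-X);\ |x-X|\le\delta x\big].
\end{split}
\end{equation}
The point of the next result is that a factor $K$ can be lost at no cost when
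bounding $D$ from above.

\begin{proposition}\label{pr:crit}
If the SRT holds, then $D$ is a.n. Conversely, if $D(\delta;x)/K(x)$ is a.n., then
the SRT holds.
\end{proposition}

\begin{proof}
For $\delta\le\frac12$ we have $Q_\delta\le Q_{1/2}$. So Lemma~\ref{lem:low}, with
$\eta=\frac12$ and $m=\kappa+1$, and \eqref{eq:kar} give, for large $x$,
\[
 D(\delta;x)\lesssim T(2\delta;x)+\frac{b_{\kappa+2}(2\delta x)}{A(x)^{\kappa+1}} .
\]
The last term is asymptotic to $(2\delta)^{(\kappa+2)\alpha-1}b_1(x)$, so it is a.n.
The first claim now follows from Lemma~\ref{lem:T}.

For the converse, sum Lemma~\ref{lem:up} over $n\le A(\delta x)$. For
$\delta\le\eta$ and large $x>0$,
\[
 \frac{T(\delta;x)}{K(x)b_1(x)}\le\frac{D(\eta;x)}{K(x)b_1(x)}
 +C_\eta\frac{A(\delta x)}{A(x)} .
\]
Letting $x\to\infty$, then $\delta\to0$, then $\eta\to0$, we see that $T/K$ is a.n.
By Lemma~\ref{lem:T}, it only remains to show that $K$ is bounded.

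Fix $\delta$ such that $T(\delta;z)\le\frac12K(z)b_1(z)$ for large $z$. By
\eqref{eq:sup} and \eqref{eq:kar}, the terms $n>A(\delta z)$ contribute
$\lesssim b_1(\delta z)$ to $u(z)$. As $u$ is bounded, there is $C\ge1$ such that
\[
 u(z)\le\big(C+\tfrac12K(z)\big)\,b_1(z)\qquad\text{for all }z\ge0 .
\]
The monotonicity of $K$ and of $Kb_1$ gives
$K(z)b_1(z)\le K(x)\,(b_1(z)\vee b_1(x))$ for all $z,x\ge0$. So \eqref{eq:K} yields
$K(x)\le C+\frac12K(x)$. Since $K(x)$ is finite, $K(x)\le2C$.
\end{proof}

\section{Proof of Theorem~\ref{th:ren}}\label{sec:ren}

\subsection{Necessity}

By \eqref{eq:inf}, there is $L$ such that, for $z\ge L$ and $r\ge2z$,
\[
 G_1(r,z)\ge\sum_{A(z)\le n\le A(2z)-1}n\,u_n(z)\gtrsim b_2(z).
\]
Hence $I_1^+(\delta;x)\lesssim D(\delta;x)+F([x-L,x])$. Assume the SRT. Then $D$ is
a.n.\ by Proposition~\ref{pr:crit}. Also $u_1(x)=o(b_1(x))$ by Lemma~\ref{lem:T}, so
$F([x-L,x])=o(b_1(x))$. Thus $I_1^+$ is a.n.

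\subsection{Sufficiency}

Since $X\ge0$, we have $u_n(z)=0$ for $z<-v$. For $z\ge-v$ we argue as in
\cite[Lemma 6.2]{CD}. On $\{|S_n-z|\le v\}$ the first $\lfloor n/2\rfloor$ steps are
at most $z+v$, and \eqref{eq:sup} applies to the others. This gives
$u_n(z)\lesssim a_n^{-1}e^{-cn/A(z)}$ for some $c>0$. Splitting the sum at $n=A(z)$,
we get
\[
 G_1(r,z)\lesssim A(z)u(z)+\frac1{|z|\vee1}\sum_{n\ge1}n\,e^{-cn/A(z)}
 \lesssim A(z)u(z)+b_2(z).
\]
The right side is bounded on $[-v,1]$, and it is at most $2K(x)b_2(z)$ for
$1\le z\le x$. So, for large $x$,
\[
 D(\delta;x)\lesssim K(x)\,I_1^+(\delta;x)+F([x-1,x+v])
 \lesssim K(x)\,I_1^+(\delta;x)+I_1^+(\delta;x+v+1).
\]
If $I_1^+$ is a.n., then so is $D/K$, and Proposition~\ref{pr:crit} gives the
SRT.\qed

\section{Proof of Theorem~\ref{th:rw}}\label{sec:rw}

Let $p,q>0$. Fix $\eta\in(0,1)$ and write $Q:=Q_\eta$. For $y\in\R$, define
\begin{align*}
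 V_\ell(y)&:=b_{\ell+1}(y)+\sum_{1\le n\le A(y)}n^\ell\,u_n(y),\\
 B_k(y)&:=\E\big[\tilde b_{k+1}(y,y-X);\ |y-X|\le\eta|y|\big].
\end{align*}
By the Markov property,
\begin{equation}\label{eq:IQ}
 I_k(\delta,\eta;x)=Q_\delta Q^{k-1}b_{k+1}(x)\quad(k\ge1),\qquad
 \tilde I_k(\delta,\eta;x)=Q_\delta Q^{k-2}B_k(x)\quad(k\ge2).
\end{equation}

\subsection{Preparation}

We first evaluate the terms $n>A(z)$ of $G_\ell(r,z)$ by the local limit theorem.
This is where $\tilde b$ enters.

\begin{lemma}\label{lem:G}
Fix $\ell\in\N$ and $\theta\in(0,1)$. For all large $r$ and all $|z|\le\theta r$,
\[
 G_\ell(r,z)\approx V_\ell(z)+\tilde b_{\ell+1}(r,z).
\]
\end{lemma}

\begin{proof}
Write $G_\ell(r,z)=\sum_{0\le n\le A(r)-1}(n+1)^\ell u_n(z)$. Fix a large $L>v$, let
$r\ge L/\theta$, and put $s:=|z|\vee L\le\theta r$. For $n>A(s)$ we have
$u_n(z)\approx1/a_n$, by \eqref{eq:sup} and \eqref{eq:inf}. Cut $[s,r]$ into
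intervals $[t,t']$ with $\theta^{-1}\le t'/t\le\theta^{-2}$. The sum has
$\approx A(t)$ terms with $A(t)<n\le A(t')$, and together they contribute
$\approx b_{\ell+1}(t)\approx\tilde b_{\ell+1}(t',t)$. So the terms with $n>A(s)$
contribute $\approx\tilde b_{\ell+1}(r,s)$, and
$\tilde b_{\ell+1}(r,s)\gtrsim b_{\ell+1}(s)$.

If $|z|\ge L$, the other terms contribute
$\approx\sum_{1\le n\le A(z)}n^\ell u_n(z)$, and the claim follows. If $|z|<L$, the
other terms, $V_\ell(z)$ and $\tilde b_{\ell+1}(L,z)$ are all bounded, so both sides
of the claim are $\approx\tilde b_{\ell+1}(r,L)$.
\end{proof}

The key bounds now determine $V_1$ on the whole line, up to the factor $K$.

\begin{lemma}\label{lem:V}
Let $H:=\sum_{k=1}^{\kappa}Q^{k-1}b_{k+1}+\sum_{k=2}^{\kappa}Q^{k-2}B_k$. Then
$V_1\gtrsim H$ on $\R$. If \eqref{eq:eta} holds, then also $V_1\lesssim KH$ on $\R$.
\end{lemma}

\begin{proof}
By \eqref{eq:lld2}, for $S$ and for $-S$, and by \eqref{eq:kar}, we have
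$V_\kappa\approx b_{\kappa+1}$. We claim that, for $1\le\ell<\kappa$,
\begin{equation}\label{eq:rec}
 b_{\ell+1}+B_{\ell+1}+QV_{\ell+1}\ \lesssim\ V_\ell\ \lesssim\
 K\,b_{\ell+1}+B_{\ell+1}+QV_{\ell+1},
\end{equation}
where the second inequality requires \eqref{eq:eta}. The lemma follows by iterating
\eqref{eq:rec}, since $Q(Kf)\le K\,Qf$ for $f\ge0$ by the monotonicity of $K$.

On bounded sets, all three members of \eqref{eq:rec} are $\approx1$. For large
$|y|$, Lemma~\ref{lem:G} with $r=|y|$ and $\theta=\eta$ gives
\[
 \sum_{1\le n\le A(y)}n^{\ell+1}\,Qu_{n-1}(y)\approx QV_{\ell+1}(y)+B_{\ell+1}(y).
\]
Apply Lemma~\ref{lem:low}, with $m=\kappa$, and Lemma~\ref{lem:up} at the point $y$.
Multiply by $n^\ell$ and sum over $1\le n\le A(y)$. Condition \eqref{eq:eta} means
that $\lceil1/(1-\eta)\rceil\ge\kappa$. So the error terms are controlled by
\[
 \sum_{1\le n\le A(y)}\frac{n^\ell}{a_n}\Big(\frac n{A(y)}\Big)^\kappa
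 \lesssim b_{\ell+1}(y),\qquad
 \sum_{1\le n\le A(y)}n^{\ell+1}\rho_n(y)\lesssim K(y)\,b_{\ell+1}(y),
\]
where the first bound is \eqref{eq:kar}. Since $b_{\ell+1}\le V_\ell$, this proves
\eqref{eq:rec}.
\end{proof}

\subsection{Necessity and sufficiency}

By \eqref{eq:D} and Lemma~\ref{lem:G} with $\theta=\frac12$, for large $\delta x$,
\[
 D(\delta;x)\approx Q_\delta V_1(x)
 +\E\big[\tilde b_2(2\delta x,x-X);\ |x-X|\le\delta x\big].
\]
The last term lies between $\tilde I_1(\delta,\eta;x)$ and
$\tilde I_1(2\delta,\eta;x)$. So Lemma~\ref{lem:V} and \eqref{eq:IQ} give
\begin{equation}\label{eq:main}
 \sum_{k=1}^\kappa(I_k+\tilde I_k)(\delta,\eta;x)\ \lesssim\ D(\delta;x)\ \lesssim\
 K(x)\sum_{k=1}^\kappa(I_k+\tilde I_k)(2\delta,\eta;x).
\end{equation}
The first inequality holds for every $\eta\in(0,1)$, and the second under
\eqref{eq:eta}.

If the SRT holds, then $D$ is a.n.\ by Proposition~\ref{pr:crit}. By
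\eqref{eq:main}, both $I_\kappa$ and $\tilde I_\kappa$ are a.n.\ for every $\eta$.

Conversely, suppose that the condition of Theorem~\ref{th:rw} holds for one $\eta$
satisfying \eqref{eq:eta}. By Lemma~\ref{lem:comp} below, all the terms in the sum
in \eqref{eq:main} are a.n. Hence $D/K$ is a.n., and Proposition~\ref{pr:crit} gives
the SRT.\qed

\appendix
\section{Comparison of the integrals}\label{sec:app}

It remains to check that the condition of order $\kappa$ implies those of lower
order. The comparisons are those of \cite[Appendix A]{CD}, with bounded values of
$Z_k$ treated separately.

\begin{lemma}\label{lem:comp}
Let $\alpha\le\frac12$ and $p,q>0$, and fix $\eta\in(0,1)$. Suppose that
$\tilde I_\kappa$ is a.n., or that $I_\kappa$ is a.n.\ and $\frac1\alpha\notin\N$.
Then $I_k$ and $\tilde I_k$ are a.n.\ for $1\le k\le\kappa$.
\end{lemma}

\begin{proof}
Since $p,q>0$, there is $L\ge1$ such that, for $|y|\ge L$,
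\begin{equation}\label{eq:ann}
 \P\big(\tfrac\eta2|y|\le|y-X|\le\eta|y|\big)\gtrsim\frac1{A(y)},
 \qquad\text{and hence}\qquad b_{k+1}(y)\lesssim Q_\eta b_{k+2}(y).
\end{equation}

We first show that $\P(|Z_k|\le L)=o(b_1(x))$ for each fixed $k$. Let
$R:=(2/\eta)^\kappa L$. Restrict the expectations defining $I_\kappa$ and
$\tilde I_\kappa$ to the event that $Z_1\in[R,R+1]$ and
$|Z_j|\ge\frac\eta2|Z_{j-1}|$ for $2\le j\le\kappa$. There $L\le|Z_j|\le R+1$ for all
$j\le\kappa$, so the integrands are bounded below once $\delta x\ge R+2$. By
\eqref{eq:ann}, both $I_\kappa$ and $\tilde I_\kappa$ are then
$\gtrsim\P(Z_1\in[R,R+1])$. Either hypothesis thus gives $F([x,x+1])=o(b_1(x))$. If
$|Z_k|\le L$ and $x$ is large, one of the $k$ steps exceeds $x/(2k)$. Conditioning
on the other steps,
\[
 \P(|Z_k|\le L)\le k\sup_{t\ge x/(2k)}F([t,t+2L])=o(b_1(x)).
\]

Consequently, the event $\{|Z_k|\le L\}$ contributes $o(b_1(x))$ to $I_k$. For
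$|z|\ge L$ we have \eqref{eq:ann}, and also
$b_{k+1}(z)\lesssim\tilde b_{k+1}(\lambda z,z)$ for any fixed $\lambda>1$. Taking
$\lambda=2$ if $k=1$ and $\lambda=1/\eta$ otherwise, we obtain
\[
 I_k(\delta,\eta;x)\lesssim\tilde I_k(2\delta,\eta;x)+o(b_1(x)),\qquad
 I_k(\delta,\eta;x)\lesssim I_{k+1}(\delta,\eta;x)+o(b_1(x)).
\]
So under either hypothesis $I_\kappa,I_{\kappa-1},\ldots,I_1$ are a.n. Finally, if
$(k+1)\alpha<1$, Karamata's theorem gives $\tilde b_{k+1}(r,z)\lesssim b_{k+1}(z)$,
and so $\tilde I_k\lesssim I_k$. This covers every $k<\kappa$, and also $k=\kappa$
when $\frac1\alpha\notin\N$.
\end{proof}

\begin{thebibliography}{BGT87}

\bibitem[Ber19]{B}
Q.~Berger, \emph{Notes on random walks in the Cauchy domain of attraction},
Probab. Theory Related Fields \textbf{175} (2019), 1--44.

\bibitem[BGT87]{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation},
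Cambridge University Press, 1987.

\bibitem[Car15]{C}
F.~Caravenna, \emph{The strong renewal theorem}, arXiv:1507.07502.

\bibitem[CD19]{CD}
F.~Caravenna and R.~Doney, \emph{Local large deviations and the strong renewal
theorem}, Electron. J. Probab. \textbf{24} (2019), 1--48; arXiv:1612.07635.

\bibitem[Chi15]{Chi}
Z.~Chi, \emph{Strong renewal theorems with infinite mean beyond local large
deviations}, Ann. Appl. Probab. \textbf{25} (2015), 1513--1539.

\bibitem[Don97]{D97}
R.~A. Doney, \emph{One-sided local large deviation and renewal theorems in the case
of infinite mean}, Probab. Theory Related Fields \textbf{107} (1997), 451--465.

\bibitem[Don15]{D15}
R.~A. Doney, \emph{The strong renewal theorem with infinite mean via local large
deviations}, arXiv:1507.06790.

\bibitem[Eri70]{E}
K.~B. Erickson, \emph{Strong renewal theorems with infinite mean},
Trans. Amer. Math. Soc. \textbf{151} (1970), 263--291.

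\bibitem[GL62]{GL}
A.~Garsia and J.~Lamperti, \emph{A discrete renewal theorem with infinite mean},
Comment. Math. Helv. \textbf{37} (1962/63), 221--234.

\bibitem[HJ74]{HJ}
J.~Hoffmann-J{\o}rgensen, \emph{Sums of independent Banach space valued random
variables}, Studia Math. \textbf{52} (1974), 159--186.

\bibitem[MT20]{MT}
I.~Melbourne and D.~Terhesiu, \emph{Analytic proof of multivariate stable local
large deviations and application to deterministic dynamical systems},
arXiv:2009.02514.

\bibitem[Pru81]{P}
W.~E. Pruitt, \emph{The growth of random walks and L\'evy processes},
Ann. Probab. \textbf{9} (1981), 948--956.

\bibitem[VT14]{VT}
V.~A. Vatutin and V.~A. Topchii, \emph{A key renewal theorem for heavy tail
distributions with $\beta\in(0,0.5]$}, Theory Probab. Appl. \textbf{58} (2014),
333--342.

\bibitem[Wil68]{W}
J.~A. Williamson, \emph{Random walks and Riesz kernels},
Pacific J. Math. \textbf{25} (1968), 393--415.

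\end{thebibliography}

\end{document}
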